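\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{Pair Dependent Linear Statistics for C$\beta$E at Every Scale and Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove limit theorems for $\sum_{i\ne j}f(L_N(\theta_i-\theta_j))$ in the circular $\beta$-ensemble, for every $\beta>0$, in the global, mesoscopic and local regimes. For $L_N=1$ we find the optimal Sobolev condition: $H^1$ for $\beta<4$, $H^1$ with a logarithmic weight for $\beta=4$, and $H^{2-4/\beta}$ for $\beta>4$. The mesoscopic central limit theorem holds in the whole range $1\ll L_N\ll N$. For $L_N=N$ a nondegenerate central limit theorem holds for every nonzero, even, compactly supported $f\in L^2$.
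\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix $\beta>0$ and let $\theta_1,\dots,\theta_N$ form the circular $\beta$-ensemble (C$\beta$E), whose density is
\begin{equation}\label{density}
\frac1{Z_{N,\beta}}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta,\qquad
Z_{N,\beta}=(2\pi)^N\frac{\Gamma(1+\beta N/2)}{\Gamma(1+\beta/2)^N}.
\end{equation}
The values $\beta=1,2,4$ give Dyson's ensembles of unitary matrices \cite{mehta}. Put $p_k=\sum_je^{ik\theta_j}$. By results of Johansson \cite{J} and Jiang and Matsumoto \cite{JM}, finitely many of the variables $p_k/\sqrt{2k/\beta}$, $k\ge1$, converge with their moments to independent standard complex Gaussians. For mesoscopic linear statistics see \cite{Lam}.

For a real even function $f$ on the circle $\T$ we consider
\[
S_N(f)=\sum_{1\le i\ne j\le N}f(\theta_i-\theta_j).
\]
If $f$ is compactly supported on $\R$, then $f(L\,\cdot)$ denotes the periodic function equal to $f(L\theta)$ on $[-\pi,\pi)$. The statistic $S_N(f(N\cdot))$ is the random matrix analogue of Montgomery's pair correlation sum for the zeros of the zeta function \cite{Mont}.

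Aguirre, Soshnikov and Sumpter \cite{ASS} began the study of these fluctuations. In the global regime they found a non-Gaussian limit. Their hypothesis is the optimal $f\in H^1$ for $\beta=2$. For other $\beta$ they assume $\sum_k w_k|\hat f(k)|<\infty$, with $w_k=k$ for $\beta<2$, $w_k=k\log(k+1)$ for $\beta=4$, and $w_k=k^2$ otherwise. For $\beta=2$ and smooth $f$ they proved Gaussian fluctuation of $S_N(f(L_N\cdot))$ when $1\ll L_N\ll N$ and when $L_N=N$; Soshnikov \cite{Sos} extended the local result to higher correlations. For $\beta\neq2$ the scale $L_N$ in \cite{ASS} is subpolynomial. Aguirre and Soshnikov \cite{AS} reached $L_N=O(N^{2/3-\epsilon})$, which to our knowledge is the best earlier result for general $\beta$.

We remove the restrictions on $\beta$ and on the scale, and we determine the optimal regularity in the global regime. It changes at $\beta=4$. For $\beta>2$ the truncated two-point function of the bulk limit oscillates with amplitude $r^{-4/\beta}$ (Assiotis \cite{Ass}; see also \cite{QV,DM}), and this is integrable only for $\beta<4$. The variance of $S_N(f)$ involves four-point functions, and we do not use those asymptotics.

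We work with the Pr\"ufer phases of Killip--Nenciu \cite{KN} and Killip--Stoiciu \cite{KS}, whose martingale structure was used by Killip \cite{K} for counting functions. Our main tool is a Poincar\'e inequality for functionals of the phase (Proposition \ref{poincare}). Several other ideas are borrowed. The coupling of all sizes $N$ to one Gaussian field is due to Chhaibi and Najnudel \cite{CN}; see also \cite{Li}. The description of the Palm measure behind \eqref{palm} appears in \cite{VV}. Lemma \ref{averaging} is a discrete relative of the analysis of Fourier modes in \cite{QV,Ass}. The complex translation in Section \ref{s:high} is modelled on McBryan and Spencer \cite{MS}, and the two-sided real translation in Appendix 2 on Pfister \cite{Pf}. For the use of convexity in circular gases see \cite{Bou}.

Section 2 states the results. Section 3 deduces the global theorem from a variance bound. Section \ref{s:phase} treats the phases, and Sections \ref{s:low} and \ref{s:high} prove the variance bound. The mesoscopic and local theorems are proved in Sections \ref{s:meso} and \ref{s:local}. Three auxiliary lemmas are proved in Appendices 1--3.

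We write $a\ls b$ for $a\le Cb$, and $a\asymp b$ if also $b\ls a$. Constants $C,c>0$ depend only on $\beta$ and on parameters declared fixed, and may change from line to line. Integrals $\int_\T$ are taken with respect to $dx/2\pi$. On the circle $\hat f(k)=\int_\T fe^{-ikx}$, and on the line $\hat f(t)=(2\pi)^{-1/2}\int_\R fe^{-itx}dx$. We write $\sd$ for standard deviation. For a random function on $\T$ we put $\|W\|^2=\E\int_\T|W|^2$. Finally, $\alpha=2/\beta$.

\section{Main Theorems}

Define $\Lambda(u)=\sum_{j=1}^{\lceil u\rceil}j^{-4/\beta}$. As $u\to\infty$, it is of order $1$ for $\beta<4$, $\log u$ for $\beta=4$, and $u^{1-4/\beta}$ for $\beta>4$. The global regime comes first.

\begin{thm}\label{global}
Let $\beta>0$, and let $f$ be a real even function on $\T$ with
\begin{equation}\label{cond}
\sum_{k\ge1}k^2\Lambda(k)^2\hat f(k)^2<\infty .
\end{equation}
Then, with $\varphi_k$ independent exponential variables of mean one,
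\[
S_N(f)-\E S_N(f)\xrightarrow{\ \mathcal D\ }\mathcal T(f):=\frac4\beta\sum_{k\ge1}k\hat f(k)(\varphi_k-1).
\]
If $\beta\ge4$ and $w_k>0$ satisfy $\liminf_k w_k/(k\Lambda(k))=0$, then there is a real even $f\in H^1(\T)$ with $\sum w_k^2\hat f(k)^2<\infty$ for which $S_N(f)-\E S_N(f)$ is not tight.
\end{thm}

\begin{remark}
For $\beta<4$, condition \eqref{cond} says $f\in H^1$, which is necessary for the series $\mathcal T(f)$ to converge. So the weight in \eqref{cond} is optimal for every $\beta$, and the limit theorem holds on all of $H^1$ if and only if $\beta<4$.
\end{remark}

The next theorem covers all mesoscopic scales.

\begin{thm}\label{meso}
Let $\beta>0$, $L_N\to\infty$ and $L_N/N\to0$. Let $f\in L^2(\R)$ be real, even and compactly supported, with $\int t^2\Lambda(1+|t|)^2|\hat f(t)|^2dt<\infty$. Then
\[
\frac{S_N(f(L_N\cdot))-\E S_N(f(L_N\cdot))}{\sqrt{L_N}}\xrightarrow{\ \mathcal D\ }
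\mathcal N\Big(0,\frac4{\pi\beta^2}\int_\R t^2|\hat f(t)|^2dt\Big).
\]
\end{thm}

In the local regime no smoothness is needed.

\begin{thm}\label{local}
Let $\beta>0$, and let $f\in L^2(\R)$ be real, even, compactly supported and nonzero. Then $N^{-1}\var S_N(f(N\cdot))$ has a limit $D_\beta(f)\in(0,\infty)$, and
\[
\frac{S_N(f(N\cdot))-\E S_N(f(N\cdot))}{\sqrt N}\xrightarrow{\ \mathcal D\ }\mathcal N(0,D_\beta(f)).
\]
\end{thm}

\begin{remark}
Theorem \ref{local} includes the number of pairs at distance at most $s/N$. We do not obtain a closed formula for $D_\beta(f)$; for $\beta=2$ see \cite{ASS}. For $\beta<4$ the Fourier condition in Theorem \ref{meso} just says that the limiting variance is finite. We do not claim that it is optimal for $\beta\ge4$.
\end{remark}

These results rest on the following bound. For $\beta<4$ its second sum is absorbed by the first.

\begin{thm}\label{variance}
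For every $\beta>0$ there is $C$ such that for all $N$ and all real even $f\in L^2(\T)$,
\[
\var S_N(f)\le C\sum_{k\ge1}\min(k,N)^2\hat f(k)^2+CN^2\Lambda(N)^2\sum_{N/6<k\le CN}\hat f(k)^2 .
\]
\end{thm}

\section{Proof of Theorem \ref{global}}

We assume Theorem \ref{variance}, which follows from Propositions \ref{low} and \ref{high} by splitting the Fourier series of $f$ into three parts. We have
\begin{equation}\label{fourier}
S_N(f)=2\sum_{k\ge1}\hat f(k)(|p_k|^2-N)+N(N-1)\hat f(0).
\end{equation}
As in \cite{ASS}, the convergence for trigonometric polynomials follows from that of the $p_k$. Theorem \ref{variance} gives $\sup_N\var S_N(f)\ls\sum k^2\Lambda(k)^2\hat f(k)^2$, and $\var\mathcal T(f)$ obeys the same bound. Truncating the Fourier series proves the first assertion.

The second assertion uses the following lemma, proved in Appendix 3.

\begin{lemma}\label{bragg}
Let $\beta\ge4$ and $Z_N=p_N/\sqrt{N\Lambda(N)}$. There is no subsequence along which $|Z_N|^2-\E|Z_N|^2\to0$ in probability.
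\end{lemma}

Choose $N_j$ with $\max(w_{N_j},N_j)\le j^{-2}N_j\Lambda(N_j)$ and $N_{j+1}>(6+C)N_j$, where $C$ is the constant of Theorem \ref{variance}. Let $\hat f(\pm N_j)=j/(N_j\Lambda(N_j))$, and let the other coefficients vanish. Then $\sum(w_k^2+k^2)\hat f(k)^2<\infty$. For $N=N_j$, the frequencies other than $N_j$ contribute a bounded variance, by Theorem \ref{variance}. The frequency $N_j$ contributes $2j(|Z_N|^2-\E|Z_N|^2)$, which is not tight by the lemma. \qed

\section{Pr\"ufer Phases and a Poincar\'e Inequality}\label{s:phase}

Let $\omega,\eta$ be uniform angles. For $s\ge1$ let $\gamma_s$ have density proportional to $(1-|\gamma|^2)^{\kappa_s-1}$ on the unit disc, where $\kappa_s=\beta s/2$. All these variables are independent. Put $\sigma_s^2=\E|\gamma_s|^2=(1+\kappa_s)^{-1}$ and $\mathfrak m_\gamma(w)=(w-\bar\gamma)/(1-\gamma w)$, and define
\[
b_1(z)=e^{i\omega}z,\qquad b_{s+1}(z)=z\,\mathfrak m_{\gamma_s}(b_s(z)),\qquad X_s=-\sum_{q<s}\log(1-\gamma_qb_q).
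\]
We regard these also as functions of $x$, through $z=e^{ix}$. Then $b_s=e^{i\psi_s}$, where $\psi_s(x)=\omega+sx+2\im X_s$ satisfies
\begin{equation}\label{recursion}
\psi_{s+1}(x)=x+h_{\gamma_s}(\psi_s(x)),\qquad h_\gamma(u)=u-2\im\log(1-\gamma e^{iu}).
\end{equation}
Write $\delta_s(x,r)=\psi_s(x+r)-\psi_s(x)$, and let $\E_s$ be expectation given $\omega,\gamma_1,\dots,\gamma_{s-1}$.

We use the theorem of Killip and Nenciu \cite{KN} in the following form. \emph{For each fixed $\eta$, the solutions $\theta_j$ of $b_N(e^{i\theta})=e^{i\eta}$ form a C$\beta$E. The weights $\mu_j=1/\psi_N'(\theta_j)$ are independent of them and have the Dirichlet$(\beta/2,\dots,\beta/2)$ law.} Indeed, $e^{-i\eta}b_N(z)/z$ is the Schur function of $\sum\mu_j\delta_{\theta_j}$, and its Schur parameters are $-e^{-i\eta}\bar\gamma_{N-1},\dots,-e^{-i\eta}\bar\gamma_1,e^{i(\omega-\eta)}$. From this and $\prod_j(1-ze^{-i\theta_j})=e^{-X_N}(1-e^{-i\eta}b_N)$ we get, for $k\ge1$,
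\begin{equation}\label{traces}
\frac{\bar p_k}k=\hat X_N(k)+\sum_{m\ge1}\frac{e^{-im\eta}}m\widehat{b_N^m}(k),\qquad
\sum_j\mu_je^{-ik\theta_j}=\sum_{m\ge1}e^{-im\eta}\widehat{b_N^m}(k).
\end{equation}
Since $\partial_\eta\theta_j=\mu_j$, $\sum_j\partial_{\theta_j}S_N=0$ and $\E\mu_j^2\ls N^{-2}$, for $f\in C^1$ we also have
\begin{equation}\label{eta}
\E|\partial_\eta S_N(f)|^2\ls N^{-2}\E|\nabla S_N(f)|^2 .
\end{equation}

We record three elementary properties.

(P1) The law of $(\gamma_s)$ is invariant under $\gamma_s\mapsto e^{i(u+sy)}\gamma_s$. Hence the process $\psi_s(x+y)-sy+u$ has the law of $\psi_s(x)$, up to a common multiple of $2\pi$.

(P2) The map $h_\gamma$ is increasing and commutes with translation by $2\pi$. Its derivative is $(1-|\gamma|^2)/|1-\gamma e^{iu}|^2$, and $\E h_{\gamma_s}(u)=u$, $\E h_{\gamma_s}'(u)=1$. So conditional expectations preserve the Lipschitz constant of a function of finitely many phases, in each variable. The coefficient of $w^m$ in $\mathfrak m_\gamma(w)^m$ is ${}_2F_1(-m,m;1;|\gamma|^2)$, so the Chu--Vandermonde identity gives, uniformly in $m\ge1$,
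\begin{equation}\label{damping}
\E_tb_T^m=\ell_{t,T,m}z^{m(T-t)}b_t^m,\qquad
\ell_{t,T,m}=\prod_{s=t}^{T-1}\prod_{j=1}^m\frac{\kappa_s+1-j}{\kappa_s+j}=O\big((t/T)^\alpha\big).
\end{equation}

(P3) For fixed $j,p$ there is $s_0$ such that for $s_0\le t\le T$ the derivatives of orders $1,\dots,j$ of the map $\psi_t(x)\mapsto\psi_T(x)$ have $L^p$ norms $\ls(T/t)^C$. Indeed, the derivatives of $h_{\gamma_s}(u)-u$ are centered and are $O(s^{-1/2})$ in $L^p$, so the chain rule and the inequalities of Burkholder and Gronwall apply. In particular, conditional expectations increase $C^j$ norms by a factor $\ls(T/t)^C$.

Only finitely many $j,p$ are used, and $s_0=s_0(\beta)$ is taken large enough for all of them. The \emph{dyadic times} below $T$ are obtained by iterating $T\mapsto\lceil T/2\rceil$. The next lemma is proved in Appendix 1.

\begin{lemma}\label{tails}
For $0<r\le2\pi$ we have $\E e^{c\delta_t(x,r)}\ls e^{Ctr}$. If $tr\le1$, then $\E(\delta_t^2+\delta_t^4)\ls(tr)^{1+c}$.
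\end{lemma}

The number of points in $[x,x+r]$ is within $1$ of $\delta_N(x,r)/2\pi$. So for $u\ge1$, an arc of length $u/N$ contains more than $Cu$ points with probability $\ls e^{-cu}$.

\begin{lemma}\label{bessel}
Let $s_0\le t<T\le2t$. Let $W_s(x)$, $t\le s\le T$, be adapted random functions with
\[
W_s=\E_s[(1+\xi_s)W_{s+1}]+e_s,\qquad |\E_s\xi_s(x)|+\E_s|\xi_s(x)|^2\ls1/t .
\]
Put $B=\|W_T\|+t\max_s\|e_s\|$. Then $\sum_s\E|\hat W_s(n_s)|^2\ls B^2$ for any distinct integers $n_s$.
\end{lemma}

\begin{proof}
Let $Z_s=W_{s+1}-\E_sW_{s+1}$ and $d_s=\E_sW_{s+1}-W_s$. By Cauchy--Schwarz,
\[
\|d_s\|\ls t^{-1}\|\E_sW_{s+1}\|+t^{-1/2}\|Z_s\|+\|e_s\|.
\]
Since $\|W_{s+1}\|^2=\|\E_sW_{s+1}\|^2+\|Z_s\|^2$, this gives
\[
\|W_s\|^2+\tfrac12\|Z_s\|^2\le(1+C/t)\|W_{s+1}\|^2+Ct\|e_s\|^2 .
\]
Hence $\max_s\|W_s\|^2+\sum_s\|Z_s\|^2\ls B^2$, and so $\sum_s\|d_s\|\ls B$. The process $M_s=W_s-\sum_{q<s}d_q$ is a martingale, so
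\[
\sum_s\E|\hat M_s(n_s)|^2\le\sum_s\E|\hat M_T(n_s)|^2\le\|M_T\|^2\ls B^2 .
\]
To finish, apply Bessel's inequality to each $d_q$ and sum the norms over $q$.
\end{proof}

A functional $F(\psi)$ has \emph{gradient} $\Phi$ if its derivative in the direction $v$ is $\int_\T\Phi v$. Our functionals are polynomials in Fourier coefficients or integrals of functions of finitely many phases. Locally Lipschitz integrands are covered by mollification.

\begin{prop}\label{poincare}
If $F=F(\psi_T)$ has gradient $\Phi$ and $s_0\le t\le T$, then
\begin{equation}\label{P}
\E|F-\E_tF|^2\ls(T/t)^C\,t^{-1}\|\Phi\|^2 .
\end{equation}
If $F=\int_\T\phi(x;\psi_T(x+r_1),\dots,\psi_T(x+r_n))$, where $n\le4$ and $\phi$ is $K$-Lipschitz in the phases, then
\begin{equation}\label{PLip}
\E|F-\E_tF|^2\ls K^2/t .
\end{equation}
\end{prop}

\begin{proof}
First we show that for a real function $H$ of $\gamma=\gamma_s$, $s\ge s_0$,
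\begin{equation}\label{disc}
\var H\ls s^{-1}\mathcal E,\qquad\mathcal E=\E(1-|\gamma|^2)^2|\nabla H|^2 .
\end{equation}
Normalize $H$ to have mean zero on $\{|\gamma|\le1/2\}$. The density is uniformly log-concave with constant $2(\kappa_s-1)$, so $\E[H^2;|\gamma|\le1/2]\ls\mathcal E/s$. Integration by parts gives
\[
\E\big((\kappa_s+1)|\gamma|^2-1\big)H^2=\E(1-|\gamma|^2)H\,\gamma\cdot\nabla H .
\]
Thus $\E[H^2;|\gamma|>1/2]\ls s^{-1}\E H^2+s^{-2}\mathcal E$, and \eqref{disc} follows.

We may take $F$ real. The gradients $\Phi_s$ of $F_s=\E_sF$ satisfy $\Phi_s=\E_s[h'_{\gamma_s}(\psi_s)\Phi_{s+1}]$. A computation gives $(1-|\gamma|^2)\partial_\gamma h_\gamma(u)=-i(e^{ih_\gamma(u)}+\bar\gamma)$. So \eqref{disc} yields
\[
\E|F_{s+1}-F_s|^2\ls\frac1s\E\Big|\int_\T\Phi_{s+1}b_{s+1}e^{-ix}\Big|^2+\frac1s\E|\gamma_s|^2|\hat\Phi_{s+1}(0)|^2 .
\]
By (P1), $\hat\Phi_s(0)=\frac d{du}F_s(\psi_s+u)|_{u=0}$ is a martingale. Split $\hat\Phi_{s+1}(0)$ into $\hat\Phi_s(0)$ and the increment, and sum over $s$. For $T\le2t$ we obtain
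\begin{equation}\label{onestep}
\E|F-\E_tF|^2\ls\frac1t\sum_{s=t}^{T-1}\E\Big|\int_\T\Phi_{s+1}b_{s+1}e^{-ix}\Big|^2+\frac1t\E|\hat\Phi_T(0)|^2 .
\end{equation}
The integral equals $\hat W_{s+1}(-s)$ for $W_s=e^{-isx}b_s\Phi_s$. Lemma \ref{bessel} applies with $e_s=0$ and $1+\xi_s=(1-|\gamma_s|^2)/(1-\overline{\gamma_sb_s})^2$. This proves \eqref{P} for $T\le2t$. Summing over dyadic times gives \eqref{P} by (P3), and \eqref{PLip} by (P2).
\end{proof}

For two nearby phases, the early coefficients contribute much less than \eqref{PLip} suggests. Write $J=\partial_u+\partial_v$.

\begin{lemma}\label{cluster}
Let $j\in\{0,1\}$. Suppose that $\phi(u+2\pi,v+2\pi)=\phi(u,v)$ and $|\partial_v\phi|+|\partial_vJ\phi|\le(1+|v-u|)^j$. Let $F=\int_\T\phi(\psi_T(x),\psi_T(x+r))$. If $t\le T$ and $0<r\le1/t$, then
\[
\var\E_tF\ls(1+Tr)^{2j}\,r\,(tr)^c .
\]
\end{lemma}

\begin{proof}
Put $K=(1+Tr)^j$. By (P1), $\E_sF=\int_\T U_s(u,v)$, evaluated at $u=\psi_s(x)+(T-s)x$ and $v=u+\delta_s(x,r)$. Here $U_s(u,v)=\E\phi(g_0(u),g_r(v))$, and $g_y$ is the map \eqref{recursion} from time $s$ to time $T$ at $x=y$.

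For $v\ge u$, the difference $g_r(v)-g_0(u)$ is nonnegative and has mean at most $v-u+Tr$. Adding $w$ to both $u$ and $v$ changes it by at most $4\pi$, and preserves its joint law with $g_r'(v)$. The average of $g_r'(v+w)$ over $w$ is $1$. Hence $\E[(g_r(v)-g_0(u))g_r'(v)]\le v-u+Tr+4\pi$. As $J$ commutes with the expectation, we get
\[
|\partial_vU_s|+|\partial_vJU_s|\ls K(1+v-u).
\]

Let $T'\le t$ be a dyadic time and $V_{T'}(u,v)=U_{T'}(u,v)-U_{T'}(u,u)$. The subtracted term has a deterministic integral over $x$, because $z^{T-T'}b_{T'}$ is inner and vanishes at $0$. Moreover $|V_{T'}|+|JV_{T'}|\ls K\delta_{T'}(1+\delta_{T'})$. If $T'\le2s_0$, Lemma \ref{tails} gives $\var\E_{T'}F\ls K^2r^{1+c}$.

Otherwise let $V_s=\E_sV_{T'}$ for $T'/2\le s\le T'$, and apply \eqref{onestep}. Write $\tilde b_s(x)=b_s(x+r)$. We have $\hat\Phi_s(0)=\int_\T JV_s$. Up to an error $O(Kr)$ in $L^2$, the integral in \eqref{onestep} is $\hat W^1_{s+1}(-s)+\hat W^2_{s+1}(-s)$, where
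\[
W^1_s=e^{-isx}b_s\,JV_s,\qquad W^2_s=e^{-isx}(\tilde b_s-b_s)\,\partial_vV_s .
\]
Since $JV_s$ is a martingale, Lemma \ref{bessel} applies to $W^1$ with $e_s=0$ and $1+\xi_s=(1-\gamma_sb_s)/(1-\overline{\gamma_sb_s})$. For $W^2$ use $\partial_vV_s=\E_s[h'_{\gamma_s}(\psi_s(x+r))\partial_vV_{s+1}]$ and
\[
\mathfrak m_\gamma(\tilde b)-\mathfrak m_\gamma(b)=\frac{(1-|\gamma|^2)(\tilde b-b)}{(1-\gamma b)(1-\gamma\tilde b)} .
\]
Lemma \ref{bessel} then applies with $1+\xi_s=(1-\gamma_sb_s)/(1-\overline{\gamma_s\tilde b_s})$ and $\|e_s\|\ls Kr$. By Lemma \ref{tails}, $\|W^1_{T'}\|^2+\|W^2_{T'}\|^2\ls K^2(T'r)^{1+c}$. So this dyadic step contributes $\ls K^2r(T'r)^c$ to the variance. Sum over $T'$.
\end{proof}

\section{Variance Calculation for Low Frequencies}\label{s:low}

For $L\ge1$ and $g$ on $\T=[-\pi,\pi)$, put $[g]_L^2=\int_\T(1+L|r|)^4|g(r)|^2$. The goal of this section is the following coupling.

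\begin{prop}\label{low}
Fix $B\ge1$. The variables $\varphi_k$ can be defined on the probability space of Section \ref{s:phase} so that, for $1\le L\le N$ and every real even trigonometric polynomial $f$ of degree at most $BN$,
\[
\var\big(S_N(f)-\mathcal T(f)\big)\ls\frac1N\sum_{k\ge1}k^3\hat f(k)^2+\frac{\Lambda(N/L)^2}{N^2}[f'']_L^2 .
\]
If the degree is at most $N/6$, the factor $\Lambda(N/L)^2$ can be omitted.
\end{prop}

With $L=1$ this gives Theorem \ref{variance} for such $f$. We need two lemmas. The first says that two phases at distance much larger than $1/t$ evolve almost independently.

\begin{lemma}\label{averaging}
Let $t=\lceil T/2\rceil\ge s_0$, $|r|\le\pi$ and $m\ge1$. Then
\begin{equation}\label{avg}
\E_te^{im\delta_T}=\ell_{t,T,m}^2e^{im(T-t)r}e^{im\delta_t}+\mathcal R(\delta_t),
\end{equation}
where $\mathcal R$ is $2\pi$-periodic and $\|\mathcal R\|_{C^j}\ls m^{C_j}/(1+t|r|)$ for fixed $j$.
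\end{lemma}

\begin{proof}
By (P1), $\delta_s$ is a Markov chain. Let $P_{t,s}$ be its transition operators and $e_m(\delta)=e^{im\delta}$. In the Taylor expansion in $\gamma_s$ the odd orders have mean zero. Since $\ell_{s,s+1,m}=1-m^2\sigma_s^2+O(m^4s^{-2})$, we find, in $C^j$,
\[
P_{s,s+1}e_m=e^{imr}\big(\ell_{s,s+1,m}^2e_m+m^2\sigma_s^2(e_{m+1}+e_{m-1})\big)+O(m^Cs^{-2}).
\]
By (P3), the functions $e^{-in(s-t)r}P_{t,s}e_n$ therefore have increments $O(n^C/t)$ in $s$. Telescoping gives
\[
\mathcal R=\sum_{s=t}^{T-1}\ell_{s+1,T,m}^2m^2\sigma_s^2e^{im(T-s)r}P_{t,s}(e_{m+1}+e_{m-1})+O(m^C/t).
\]
The two sums have the form $\sum_se^{\pm isr}a_s$, with $a_s=O(m^C/t)$ and $a_{s+1}-a_s=O(m^C/t^2)$. Sum by parts.
\end{proof}

Define
\[
Q_{T,m}(g)=\sum_k\hat g(k)|\widehat{b_T^m}(k)|^2=\int_\T\int_\T g(-r)e^{im\delta_T(x,r)} .
\]

\begin{lemma}\label{quad}
Let $T\ge L/2$ and $\Lambda=\Lambda(T/L)$. Then
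\[
\|g*b_T^m\|\ls m\sqrt{\Lambda/T}\,[g]_L,\qquad \sd Q_{T,m}(g)\ls m^C(\Lambda/T)[g]_L .
\]
If $\hat g(k)=0$ for $k>T/3$, both bounds hold with $\Lambda=1$.
\end{lemma}

\begin{proof}
We descend through the dyadic times from $T$ to a time $t_*\asymp\max(L,s_0)$. Over these times,
\begin{equation}\label{dyadic}
\sum_t t^{-1}(t/T)^{2\alpha}\asymp\Lambda(T/L)/T .
\end{equation}
By \eqref{damping}, the functional $\E_t(g*b_T^m)(x)$ has a gradient of norm $\ls m(t/T)^\alpha\|g\|_2$. At $t=t_*$ the functional itself is $O((L/T)^\alpha\|g\|_1)$, and $\|g\|_1\ls L^{-1/2}[g]_L$. So the first bound follows from \eqref{P} and \eqref{dyadic}.

Next we fix $r$. For periodic Lipschitz $\phi$,
\begin{equation}\label{crude}
\sd\int_\T\phi(\delta_T(x,r))\ls\|\phi'\|_\infty(|r|+1/T)^{1/2}.
\end{equation}
This is trivial if $|r|\ge1/s_0$. Otherwise use Lemma \ref{cluster} before time $1/|r|$ and \eqref{PLip} after it.

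If $T|r|\ge1$, we improve \eqref{crude} by applying \eqref{avg} at each dyadic time down to $t\asymp\max(1/|r|,s_0)$. At time $t$, the martingale term and the term $\mathcal R$ each have standard deviation $\ls m^C(t/T)^{2\alpha}t^{-1/2}$, by \eqref{PLip} and \eqref{crude}. So does the term left at the last time. Thus, for all $r$,
\[
\sd\int_\T e^{im\delta_T(x,r)}\ls m^CT^{-1/2}(1+T|r|)^{1/2-c}.
\]
Expanding the function $\mathcal R$ of \eqref{avg} in a Fourier series, we deduce
\begin{equation}\label{error}
\sd\int_\T\mathcal R(\delta_t(x,r))\ls m^Ct^{-1/2}(1+t|r|)^{-1/2-c}.
\end{equation}

Now iterate \eqref{avg} in $Q_{T,m}(g)$. At time $t$ the main term is $Q_{t,m}(g_t)$, where $|g_t|\ls(t/T)^{2\alpha}|g|$. There are three kinds of contributions.

The terms $Q_{t,m}(g_t)-\E_{\lceil t/2\rceil}Q_{t,m}(g_t)$ are orthogonal. The gradient of $Q_{t,m}(g_t)$ has norm $\ls m\|g_t*b_t^m\|$. By \eqref{P} and the first bound, their total variance is at most a constant times
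\[
m^4[g]_L^2\sum_t\frac{(t/T)^{2\alpha}}t\cdot\frac{(t/T)^{2\alpha}\Lambda(t/L)}t\ls m^4[g]_L^2(\Lambda/T)^2 ,
\]
because the second factor is comparable to a partial sum of \eqref{dyadic}.

The error term at time $t$ has standard deviation $\ls m^C(t/T)^{2\alpha}t^{-1}\|g\|_2$, by \eqref{error} and Cauchy--Schwarz in $r$. These are summed by \eqref{dyadic}.

The last term $Q_{t_*,m}(g_{t_*})$ has standard deviation $\ls m(L/T)^{2\alpha}L^{-1}[g]_L$, by \eqref{crude}. This proves the second bound.

If $\hat g(k)=0$ for $k>T/3$, then in both iterations the main term vanishes after one step. Indeed, for $t=\lceil T/2\rceil$ all frequencies of $z^{m(T-t)}b_t^m$ exceed $T/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
The sequence $\hat X_N(k)$ is a martingale. By \eqref{traces},
\begin{equation}\label{second}
k^{-2}\E|p_k|^2=\E|\hat X_N(k)|^2+\sum_mm^{-2}\E|\widehat{b_N^m}(k)|^2 .
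\end{equation}
For fixed $k$ the last sum tends to zero by Lemma \ref{quad}, as only $m\le k$ contribute. The convergence of the $p_k$ now shows that $\E|\hat X_N(k)|^2\le\alpha/k$, and that the limits $\hat X_\infty(k)$ are independent complex Gaussians of variance $\alpha/k$. Put $\varphi_k=k|\hat X_\infty(k)|^2/\alpha$.

We may assume $N\ge2s_0$. Let $g=-f''$ and $F_T=\sum_{k\ge1}\hat g(k)|\hat X_T(k)|^2$. Up to additive constants,
\begin{equation}\label{split}
\mathcal T(f)=2F_\infty,\qquad \E_NS_N(f)=2F_N+2\sum_mm^{-2}Q_{N,m}(g).
\end{equation}

\emph{Step 1: the dependence on $\eta$.} Let $T\ge N$ and $q_m(k)=\E|\widehat{b_T^m}(k)|^2$. Apply \eqref{traces} and \eqref{second} to the ensemble of size $T$. The independence of the weights gives
\[
\sum_mq_m(k)\ls\frac1T+\frac{\E|p_k|^2}{T^2}\le\frac1T+\frac{k^2}{T^2}\Big(\frac\alpha k+\sum_m\frac{q_m(k)}{m^2}\Big).
\]
For $k\le BT$, the terms with $m>CB$ are absorbed on the left. Lemma \ref{quad} bounds the others, so
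\begin{equation}\label{sumoverm}
\sum_m\|g*b_T^m\|^2\ls\Lambda(T/L)T^{-1}[g]_L^2 .
\end{equation}
Let $Y_\eta(x)=\sum_if'(x-\theta_i)$, so that $\partial_{\theta_j}S_N=2Y_\eta(\theta_j)$. We insert the independent weights and substitute $\eta=\psi_N(x)$:
\begin{equation}\label{palm}
\E|\nabla S_N|^2=4N\,\E\sum_j\mu_jY_\eta(\theta_j)^2=4N\,\E\int_\T Y_{\psi_N(x)}(x)^2
\ls N\Big(\|g*X_N\|+\sum_m\frac{\|g*b_N^m\|}m\Big)^2 .
\end{equation}
The last step uses \eqref{traces}. Here $\|g*X_N\|^2\le\alpha\sum k^3\hat f(k)^2$. By the Poincar\'e inequality in $\eta$, \eqref{eta} and \eqref{sumoverm}, the variable $S_N-\E_NS_N$ obeys the required bound.

\emph{Step 2: the sum over $m$.} We claim that for $T\ge N$,
\begin{equation}\label{sumQ}
\sum_mm^{-2}\sd Q_{T,m}(g)\ls\Lambda(T/L)T^{-1}[g]_L .
\end{equation}
Let $t=\lceil T/2\rceil$. By \eqref{P}, $Q_{T,m}-\E_tQ_{T,m}$ has norm $\ls mT^{-1/2}\|g*b_T^m\|$. These terms are summed using \eqref{sumoverm}.

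Write $b_T(z)=G(z,b_t(z))$, where $G(z,w)=w_T$ is defined by $w_t=w$ and $w_{s+1}=z\mathfrak m_{\gamma_s}(w_s)$. By (P1), the coefficients of the monomials $w^nz^j$ in $G^m$ are orthogonal random variables. Let $\pi_m(n,j)$ be their second moments. Then
\[
\E_tQ_{T,m}(g)=\text{const}+\sum_{n\ge1}\sum_{j\le BT}\pi_m(n,j)\,Q_{t,n}(e^{-ijr}g).
\]
By Lemma \ref{quad}, it suffices to bound $\sum_n\sum_{j\le BT}n^{2q}\pi_m(n,j)$ uniformly in $m$, for a fixed $q$. By Parseval's identity it suffices to bound $\E|(w\partial_w)^qG^m|^2$ for $|w|=1$ and $|z|=1-1/T$.

As in (P3), the $w$-derivatives of $G$ have bounded moments. The $i$th derivative of $\zeta^m$ is $O((1-|\zeta|)^{-i})$, uniformly in $m$. So we need only negative moments of $1-|G|$. From $1-|\mathfrak m_\gamma(w)|^2=|\mathfrak m_\gamma'(w)|(1-|w|^2)$ we get
\[
1-|G|^2\ge\frac cT\sum_{s=t+1}^T\prod_{i=s}^{T-1}|\mathfrak m'_{\gamma_i}(w_i)| .
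\]
Since $\E_i|\mathfrak m'_{\gamma_i}(w_i)|^{-p}\le1+C_p/T$, Jensen's inequality bounds these moments. This proves \eqref{sumQ}.

\emph{Step 3: from $F_N$ to $F_\infty$.} Up to a factor $i$, $\hat X_T(k)$ is a Fourier coefficient of $\psi_T(x)-Tx$. So \eqref{P} gives $\E|F_{2T}-\E_TF_{2T}|^2\ls T^{-1}\sum k^3\hat f(k)^2$. By orthogonality,
\[
\E_TF_{2T}-F_T=\sum_{s=T}^{2T-1}\sum_mm^{-2}\,\E|\gamma_s|^{2m}\;\E_TQ_{s,m}(g).
\]
By \eqref{sumQ}, this has standard deviation $\ls\Lambda(T/L)T^{-1}[g]_L$. Both bounds decay geometrically along $T=2^iN$. Summing them and using \eqref{split} proves the proposition.

If the degree is at most $N/6$, every use of Lemma \ref{quad} in Steps 1--3 is at a time at least $N/2$, so its last assertion applies.
\end{proof}

\section{Variance Calculation for High Frequencies}\label{s:high}

\begin{prop}\label{high}
There is $\lambda_0=\lambda_0(\beta)$ such that $\var S_N(f)\ls N^2\sum_k\hat f(k)^2$ for every real even $f\in L^2(\T)$ with $\hat f(k)=0$ for $|k|<\lambda_0N$.
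\end{prop}

The proof uses Proposition \ref{smooth} below, whose proof depends only on Section \ref{s:phase}.

In this section we use the points $x_i=N\theta_i$ on the circle of length $2\pi N$, with Lebesgue measure and distance $|\cdot|$. We write $S(g)=\sum_{i\ne j}g(x_i-x_j)$ and
\[
\M(x)=1+\sum_i(1+|x-x_i|^2)^{-1}.
\]
By Lemma \ref{tails}, every moment of $\M(x)$ is bounded uniformly in $N$. The next lemma is proved in Appendix 2.

\begin{lemma}\label{pairdensity}
For fixed $q\ge0$, the measure $N^{-1}\E\sum_{i\ne j}(\M(x_i)\M(x_j))^q\delta_{x_j-x_i}$ has a density $\rho_q(r)\ls\min(1,|r|^{\beta/2})$.
\end{lemma}

The Brascamp--Lieb inequality \cite{BL} states that $\var F\le\E\langle\nabla F,(\nabla^2\mathcal H)^{-1}\nabla F\rangle$ for a density $e^{-\mathcal H}$ with $\mathcal H$ strictly convex. It applies to the ordered configuration modulo rotations, where
\begin{equation}\label{hessian}
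\langle u,\nabla^2\mathcal H\,u\rangle\asymp\sum_{i<j}\frac{(u_i-u_j)^2}{|x_i-x_j|^2}.
\end{equation}
For even $g$ we have $\langle\nabla S(g),u\rangle=\sum_{i\ne j}g'(x_i-x_j)(u_i-u_j)$. Therefore
\begin{equation}\label{BL}
\var S(g)\ls N\int|x|^2\min(1,|x|^{\beta/2})\,g'(x)^2dx .
\end{equation}

Fix a real $\chi\in C_c^\infty(1/4,4)$ equal to $1$ on $[1,2]$. For $\lambda\ge1$ put
\[
K_\lambda(x)=\frac1{2\pi N}\sum_k\chi\Big(\frac k{\lambda N}\Big)e^{ikx/N},\qquad\nu_\lambda(x)=\sum_iK_\lambda(x_i-x).
\]
By Poisson summation, for $v\ge0$ and every fixed $p$,
\begin{equation}\label{kernel}
|K_\lambda(x+iv)|\ls\frac{\lambda e^{-\lambda v/8}}{(1+\lambda|x|)^p},\qquad
|K_\lambda(x-iv)|\ls\frac{\lambda e^{5\lambda v}}{(1+\lambda|x|)^p}.
\end{equation}
Fix $\epsilon\in(0,1/2)$ with $2\epsilon<(1-\epsilon)\beta/2$, and put $d_\lambda=\lambda^{\epsilon-1}$.

\begin{lemma}\label{contour}
For every fixed $A$ there is $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$, $\lambda'\ge1$, $d\ge d_\lambda/16$ and $|x-y|\ge2d$. Assume that either
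\begin{enumerate}
\item[(i)] one of $x,y$ is at distance at least $2d$ from both $x'$ and $y'$, or
\item[(ii)] $d\le\lambda$ and $\lambda'\le\lambda/200$.
\end{enumerate}
Then $Y=\nu_\lambda(x)\overline{\nu_\lambda(y)}$ and $Y'=\nu_{\lambda'}(x')\overline{\nu_{\lambda'}(y')}$ satisfy
\[
|\E YY'-\E Y\,\E Y'|\ls\lambda'^2(\lambda(1+d))^{-A}.
\]
\end{lemma}

\begin{proof}
We estimate $\E YY'$. The same argument with $Y'$ omitted estimates $\E Y$, and $\E|Y'|\ls\lambda'^2$. By rotation and conjugation we may assume that $x=0$ and that $x$ is the isolated point in (i).

Condition on the points outside $I=(-d,d)$. Let $v\ge0$ be Lipschitz and vanish outside $I$, with $v\ls N$. In the integral over the ordered interior points, deform $x_i$ to $x_i+iv(x_i)$. The density is holomorphic while the real parts are ordered, and is continuous up to the boundary. Each boundary face stays in its complex hyperplane $z_i=z_{i+1}$ or $z_i=\pm d$. So the integral is unchanged, by Stokes' theorem. Since $|\sin(a+ib)|^2=\sin^2a+\sinh^2b$, for a symmetric entire function $H$ of the interior points we get
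\begin{equation}\label{deform}
|\E[H\mid\mathrm{ext}]|\le\E\big[\,|H((x_i+iv(x_i))_i)|\,e^{C\mathcal E}\mid\mathrm{ext}\big],
\end{equation}
where
\[
\mathcal E=\sum_{i<j}\frac{(v(x_i)-v(x_j))^2}{|x_i-x_j|^2}+\sum_iv'(x_i)^2 .
\]

\emph{Case $d>\lambda$.} Here (i) holds. By \eqref{kernel}, deleting the interior points from the three factors other than $\nu_\lambda(0)$ costs $O(\lambda'^2d^{-p})$ for every $p$. So it suffices to bound $\E[\nu_\lambda(0)\mid\mathrm{ext}]$ by $Cd^{-2A-1}$ in $L^2$. Take
\[
v(x)=\min\big(\log^+(d/|x|),\tfrac14\log d\big).
\]
Let $\Omega_a$ be the event that $(-u,u)$ contains at most $Cu$ points for every $u\ge a$. Its complement has probability $\ls e^{-ca}$. The event $\Omega_d$ is determined by the exterior, and we may restrict to it.

On $\Omega_d$ we have $\mathcal E\ls d^{1/2}$, since $|v'|\le d^{-3/4}$. On $\Omega_{d^{3/4}}$ we have $\mathcal E\ls\log d$. Indeed, two dyadic shells of radii $d^{3/4}\le u\le u'\le2d$ (the smallest being a full interval) contribute $\ls(u/u')(1+\log(u'/u))^2$, and pairs with a point beyond $2d$ contribute $O(1)$. Hence
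\[
\E[e^{2C\mathcal E};\Omega_d]\ls d^{C'}+e^{C'd^{1/2}-cd^{3/4}}\ls d^{C'},
\]
with $C'$ depending only on $\beta$. By \eqref{kernel}, on $\Omega_d$ the deformed $\nu_\lambda(0)$ is $O(d^2(d^{-\lambda/32}+d^{-p}))$ for every $p$. So \eqref{deform} gives the claim if $\lambda_0$ is large.

\emph{Case $d\le\lambda$.} We may decrease $d$ to $d_\lambda/16$ and prove the bound $\lambda'^2\lambda^{-2A}$. Now $\lambda d\asymp\lambda^\epsilon$. So at a negligible cost we delete the interior points from $\nu_\lambda(y)$. If $\lambda'>\lambda/200$, then (i) holds and we delete them from $Y'$ too.

Let $v$ equal $p\lambda^{-1}\log\lambda$ on $[-d/2,d/2]$ and decrease linearly to $0$ at $\pm d$. Then $\mathcal E\ls\lambda^{-2\epsilon}(\log\lambda)^2\M(0)^2$. The exterior determines $\M(0)$ up to a factor $2$. So $\mathcal E\ls1$, except on an exterior event whose probability is smaller than any power of $1/\lambda$. After the deformation, \eqref{kernel} gives
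\[
|\nu_\lambda(0)|\ls\lambda^{1-p/8}\M(0),\qquad|Y'|\ls\lambda'^2\lambda^{p/20}\M(x')\M(y').
\]
Also $|\nu_\lambda(y)|\ls\lambda\M(y)$. Apply \eqref{deform} and take $p$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
We may assume that $f$ is a trigonometric polynomial. In the present units the claim is $\var S(f)\ls N\|f\|_2^2$. For real even $g$ put
\[
\mathcal S_\lambda(g)=2\iint g(x-y)\nu_\lambda(x)\overline{\nu_\lambda(y)}\,dx\,dy=S(\Pi_\lambda g)+\text{const},
\]
where $\Pi_\lambda$ is the Fourier multiplier $\chi(|\xi|/\lambda)^2$, $\xi=k/N$.

For $\lambda=2^j\lambda_0$, $j\ge0$, let $f_\lambda$ be the part of $f$ with $\lambda\le|\xi|<2\lambda$. Let $g_{\lambda,0}$ be the restriction of $f_\lambda$ to $|x|<d_\lambda$. For $r=2^jd_\lambda$, $j\ge0$, let $g_{\lambda,r}$ be its restriction to $r\le|x|<2r$. Then $S(f)$ is a constant plus the sum of all the $\mathcal S_\lambda(g_{\lambda,r})$, and $\sum\|g_{\lambda,r}\|_2^2=\|f\|_2^2$.

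By \eqref{BL} and the choice of $\epsilon$,
\[
\var\mathcal S_\lambda(g_{\lambda,0})\ls N\lambda^2d_\lambda^{2+\beta/2}\|f\|_2^2\ls N\lambda^{-c}\|f\|_2^2 .
\]
These terms are summed by the triangle inequality.

Take two of the other pieces, $g$ and $\tilde g$, with indices $(\lambda,r)$ and $(\lambda',r')$, and normalize them in $L^2$. Order them so that $\Theta:=\lambda(1+r)\ge\lambda'(1+r')$. Put
\[
\Gamma_N=N^{-1}\cov(\mathcal S_\lambda(g),\mathcal S_{\lambda'}(\tilde g)),\qquad
\Delta=\mathbf 1_{r\asymp r'}\Big(\mathbf 1_{\lambda\asymp\lambda'}+\frac1{\max(\lambda,\lambda')}\Big).
\]

\emph{Step 1: for $A\ge4$ we have $|\Gamma_N|\ls\Delta+N\Theta^{3-A}$.} Write the covariance as an integral over $x,y,x',y'$. Let $D$ be the larger of the distances from $x$ and from $y$ to $\{x',y'\}$. Where $D\ge r/8$, use Lemma \ref{contour} with $d=r/16$. This region contributes $\ls N\Theta^{2-A}\|g\|_1\|\tilde g\|_1\ls N\Theta^{3-A}$ to $\Gamma_N$.

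If $D<r/8$, then $r\asymp r'$ and so $\lambda'\ls\lambda$. After possibly exchanging $x'$ and $y'$, we have $|x-x'|,|y-y'|\le D$. Here we use $2|g\tilde g|\le g^2+\tilde g^2$. Where $D\ge1$, part (i) of the lemma gives the integrable bound $\lambda^{2-A}D^{-A}$. Where $D<1$ and $\lambda'\le\lambda/200$, part (ii) gives $\lambda^{2-A}$.

It remains to treat $D<1$ and $\lambda\asymp\lambda'$. In the term with $g^2$, integrate over $x',y'$ using $\int_{|x'-x|\le1}|\nu_{\lambda'}(x')|dx'\ls\M(x)$. Then use
\[
\E\,|\nu_\lambda(x)\nu_\lambda(y)|\M(x)\M(y)\ls1\qquad(|x-y|\ge d_\lambda).
\]
For pairs of distinct particles this follows from \eqref{kernel}, Lemma \ref{pairdensity} and $\M(x)\ls(1+|x-x_i|^2)\M(x_i)$. The diagonal terms are negligible since $\lambda|x-y|\ge\lambda^\epsilon$. The term with $\tilde g^2$ is symmetric.

\emph{Step 2: $|\Gamma_N|\ls\Delta+\Theta^{-1}$.} Let $N'=\lceil\Theta^B\rceil$, where $B\ge3$ is chosen below, and take $A=B+4$. For $N\le N'$ the claim is Step 1. For $N>N'$ we regard $g,\tilde g$ as functions on $\R$ and compare the ensembles of sizes $N$ and $N'$.

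Split $\Pi_\lambda g$ and $\Pi_{\lambda'}\tilde g$ by a smooth cutoff at $|x|\asymp\Theta^2$. The inner parts have $C^2$ norms $\ls\Theta^3$. The outer parts and their derivatives are $O(|x|^{-p})$ for every $p$. So by \eqref{BL}, the periodized outer parts have variance per particle smaller than any power of $1/\Theta$. Apply Proposition \ref{smooth} to the sum and the difference of the inner parts. This gives
\[
|\Gamma_N-\Gamma_{N'}|\ls\Theta^CN'^{-c}+\Theta^{-1},
\]
where the exponents $C,c$ depend only on $\beta$. Choose $B\ge(C+1)/c$. This fixes $A$ and then $\lambda_0$, and Step 1 at size $N'$ proves the claim.

\emph{Step 3.} The kernel $\Delta$ is bounded on $\ell^2$ by Schur's test. The kernel $\Theta^{-1}$ is at most $(\lambda(1+r))^{-1/2}(\lambda'(1+r'))^{-1/2}$, and
\[
\sum_{\lambda,r}\frac1{\lambda(1+r)}\ls\sum_\lambda\frac{\log\lambda}\lambda<\infty .
\]
So it is bounded on $\ell^2$ as well. Summing the covariances finishes the proof.
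\end{proof}

\section{Proof of Theorem \ref{meso}}\label{s:meso}

Write $L=L_N$ and $u=N/L$. For large $N$, the function $f(L\cdot)$ has Fourier coefficients $a_k=\hat f(k/L)/(\sqrt{2\pi}L)$. By Parseval's identity,
\[
\var\mathcal T(f(L\cdot))=\frac{16}{\beta^2}\sum_{k\ge1}k^2a_k^2=\frac{4L}{\pi\beta^2}\int_\R t^2|\hat f(t)|^2dt .
\]
Since $|ka_k|\le\|f'\|_1$, Lindeberg's theorem gives the stated limit for $L^{-1/2}\mathcal T(f(L\cdot))$. It remains to show that $\var(S_N-\mathcal T)=o(L)$.

Approximating $f'$ in $L^2$ by smooth compactly supported functions shows that
\begin{equation}\label{tail}
\sum_{k\ge\epsilon N}k^2a_k^2=o(L)\qquad\text{for every }\epsilon>0 .
\end{equation}
Let $\chi\in C_c^\infty(\R)$ be real, even and equal to $1$ on $[-\lambda_0,\lambda_0]$. The part with coefficients $(1-\chi(k/N))a_k$ is negligible, by Proposition \ref{high} and \eqref{tail}. The other part is the periodization of $f_u(L\cdot)$, where $\hat f_u(t)=\chi(t/u)\hat f(t)$. Apply Proposition \ref{low} to it.

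The first term in that proposition is $o(L)$ by \eqref{tail}. Outside a fixed neighbourhood of the support of $f$, the function $f_u''$ decays faster than any power, uniformly in $u\ge1$. So the second term is at most a constant times
\[
L\,\frac{\Lambda(u)^2}{u^2}\Big(\|f\|_2^2+\int_{|t|\le Cu}t^4|\hat f(t)|^2dt\Big).
\]
We have $\Lambda(u)/u\to0$, and $|t|\Lambda(u)/u\ls\Lambda(1+|t|)$ for $|t|\le Cu$. By dominated convergence this term is $o(L)$. \qed

The same decomposition with $L=N$ shows that for real even $f\in L^2$ supported in $[-R,R]$ and $N\ge R$,
\begin{equation}\label{L2}
\var S_N(f(N\cdot))\le C_RN\|f\|_2^2 .
\end{equation}

\section{Proof of Theorem \ref{local}}\label{s:local}

We first treat smooth $f$, with the rate that was used in Section \ref{s:high}.

\begin{prop}\label{smooth}
Let $f\in C^2(\R)$ be real, even and supported in $[-R,R]$, with $R\ge2$ and $|f''|\le1$. Put $S=S_N(f(N\cdot))$. There is $0\le D_\beta(f)\ls R^C$ such that
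\[
|N^{-1}\var S-D_\beta(f)|\ls R^CN^{-c}\qquad(N\ge R),
\]
and $(S-\E S)/\sqrt N$ converges in distribution to $\mathcal N(0,D_\beta(f))$.
\end{prop}

Rates will come from the following observation, applied to numbers or in $L^1$.

$(*)$ Suppose that for all small $a>0$ we have $|y_N-v(a)|\le K(a^c+a^{-C}N^{-c})$, with $v(a)$ a number independent of $N$. Then $v(a)$ has a limit $v$ as $a\to0$, and $|y_N-v|\ls KN^{-c'}$. To see this, let $N\to\infty$ to compare two values of $a$, and then take $a$ to be a small power of $1/N$.

Put $\vartheta_s(x)=\psi_s(x)+(N-s)x$. A \emph{local field of size $\Theta\ge2$} at time $s\le N$ is a function
\[
G(x)=\phi\big(\vartheta_s(x+y_1/N),\dots,\vartheta_s(x+y_n/N)\big),\qquad n\le4,
\]
where $\phi$ is invariant under a simultaneous shift by $2\pi$, and $N/s$, $|y_i|$ and $\|\phi\|_{C^6}$ are at most $\Theta$. By (P1), $G$ is stationary in $x$. So $\E\hat G(k)=0$ for $k\ne0$.

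\begin{lemma}\label{fields}
Let $G$ be a local field of size $\Theta$.
\begin{enumerate}
\item[(a)] For any set $I$ of $K\le N$ integers, $\sum_{k\in I}\var\hat G(k)\ls\Theta^C(K/N)^c$.
\item[(b)] If $s=\lfloor\tau N\rfloor$ and $\tau,\phi,y_i$ do not depend on $N$, then $\E G(0)$ converges at the rate $\Theta^CN^{-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t=\lceil(KN)^{1/2}\rceil$ and $t'=\lceil K^{1/4}N^{3/4}\rceil$. The claim is trivial unless $s_0\le t$ and $t'\le s$. By \eqref{PLip}, the terms $\hat G(k)-\E_t\hat G(k)$ contribute $\ls\Theta^2K/t$. The rest is at most $\int_\T\var\E_tG(x)$.

By (P2), $\E_{t'}G(x)$ is a bounded Lipschitz function of the phases $\psi_{t'}(x+y_i/N)$. Replacing all of them by $\psi_{t'}(x)$ gives a mean square error $\ls\Theta^3t'/N$. The result is a periodic Lipschitz function of one phase. By \eqref{damping}, its $\E_t$-expectation is within $C\Theta(t/t')^\alpha$ of a constant.

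(b) At time $\lfloor aN\rfloor$, with $a<\tau$, replace $\vartheta(y_i/N)$ by $\vartheta(0)+y_i$. By (P2) this costs $O(\Theta^2a)$. The angle $\vartheta(0)$ is uniform. By Taylor's formula, the transition operator at a later time $q$ is $1+N^{-1}\mathcal G_{q/N}+O((aN)^{-3/2})$ as a map from $C^3$ to $C^0$, where
\[
\mathcal G_\tau=\frac\alpha\tau\sum_{i,j}\cos\big(u_i-u_j-(1-\tau)(y_i-y_j)\big)\partial_i\partial_j .
\]
This is the generator of $du_j=(2\alpha/\tau)^{1/2}\im(e^{i(u_j-(1-\tau)y_j)}d\mathsf B)$, with $\mathsf B$ a planar Brownian motion. Its propagators on $[a,1]$ have norm $\ls a^{-C}$ on each $C^j$. By telescoping, the chain and the diffusion give expectations that differ by $O((\Theta/a)^CN^{-1/2})$. Apply $(*)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Take $\eta=0$, and let $0<\zeta\le1/2$. Below, $\Theta$ denotes a power of $R/\zeta$ that may change from line to line.

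\emph{Step 1: removing the early coefficients.} Since $f(x)=\int_0^Rf''(y)(y-|x|)_+dy$,
\begin{equation}\label{counts}
S=\text{const}+2\pi N\int_0^Rf''(y)\int_\T\phi_0\big(\psi_N(x),\psi_N(x+y/N)\big)\,dy,
\end{equation}
where $\phi_0(u,v)=(\lfloor v/2\pi\rfloor-\lfloor u/2\pi\rfloor)^2$ is the squared number of points in an arc. Let $\phi_1$ be the average of $\phi_0(u-\eta,v-\eta)$ against a smooth bump in $\eta$ of width $\zeta$. Define $S_1$ by \eqref{counts} with $\phi_1$ in place of $\phi_0$. By \eqref{eta} and Lemma \ref{tails}, $\sd(S-S_1)\ls\zeta R^C\sqrt N$.

The function $\phi_1$ is continuous, and it is smooth on each closed strip $2\pi n\le v-u\le2\pi(n+1)$. It satisfies $|\nabla\phi_1|+|\nabla J\phi_1|\ls\zeta^{-2}(1+|v-u|)$. Let $\tau$ be a high power of $\zeta/R$ and $t=\lfloor\tau N\rfloor$. We may assume $t\ge s_0$. Lemma \ref{cluster} gives $\sd\E_tS_1\ls\zeta\sqrt N$.

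\emph{Step 2: smoothing.} Let $\epsilon$ be a high power of $\tau$. Mollify and cut off $\phi_1$ on the set
\[
\mathcal B=\{\operatorname{dist}(v-u,2\pi\Z)<\epsilon\}\cup\{|v-u|>1/\epsilon\}.
\]
We get a smooth $\phi_2$, equal to $\phi_1$ off $\mathcal B$, with $\|\phi_2\|_{C^j}\ls\epsilon^{-C_j}$ and $|\nabla\phi_2|\ls\zeta^{-2}(1+|v-u|)^2$. Define $S_2$ accordingly.

We claim that the set of $y\in[0,R]$ for which $(\psi_N(x),\psi_N(x+y/N))\in\mathcal B$ has expected measure $\ls R^2\sqrt\epsilon$. Markov's inequality handles $\delta_N>1/\epsilon$. Next, $\E(1/\psi_N'(x))=\E\sum\mu_j^2\ls1/N$, so $\psi_N'<\sqrt\epsilon N$ has probability $\ls\sqrt\epsilon$ at each point. Elsewhere $\delta_N$ increases in $y$ at speed at least $\sqrt\epsilon$, so it spends time at most $2\sqrt\epsilon$ near each multiple of $2\pi$. This proves the claim.

Apply \eqref{P} to $S_1-S_2$, using the claim, Cauchy--Schwarz and Lemma \ref{tails}. Together with Step 1 this gives
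\begin{equation}\label{approx}
\sd\big(S-(S_2-\E_tS_2)\big)\ls\zeta R^C\sqrt N .
\end{equation}

\emph{Step 3: the martingale.} For $t\le s\le N$ we have $\E_sS_2=N\int_\T U_s$, where $U_s$ is an average over $y$ of local fields of size $\Theta$, by (P3). In any fixed $C^j$ norm, the functions defining these fields change by $O(\Theta/N)$ in one step. They also converge at the rate $\Theta N^{-c}$ when $s/N$ is held fixed, by the diffusion comparison above and interpolation. So Lemma \ref{fields} applies to the fields built from their derivatives below.

Expand $U_{s+1}$ to second order in $\gamma_s$, using
\[
\vartheta_{s+1}(x)=\vartheta_s(x)-2\im\log\big(1-\gamma_se^{-i(N-s)x}e^{i\vartheta_s(x)}\big).
\]
For averages of local fields $W_s,B_s,H_s$ at time $s$, and $w_s=\hat W_s(N-s)$, we obtain
\begin{align*}
N^{-1}(\E_{s+1}-\E_s)S_2={}&2\re(\gamma_sw_s)+(|\gamma_s|^2-\sigma_s^2)\hat B_s(0)\\
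&+2\re\big(\gamma_s^2\hat H_s(2N-2s)\big)+O\big(\Theta(|\gamma_s|^3+\sigma_s^3)\big).
\end{align*}
By Lemma \ref{fields}(a) with $K=1$, we may drop $\hat H_s$ and replace $\hat B_s(0)$ by its mean. So $N^{-1/2}(S_2-\E_tS_2)$ is within $O(\Theta N^{-c})$ in $L^2$ of
\[
M=\sqrt N\sum_{s=t}^{N-1}\Big(2\re(\gamma_sw_s)+(|\gamma_s|^2-\sigma_s^2)\E B_s(0)\Big).
\]
The sum of the conditional variances of the increments is
\[
\langle M\rangle=\sum_s2N\sigma_s^2|w_s|^2+\sum_sN\var(|\gamma_s|^2)(\E B_s(0))^2 .
\]
By \eqref{PLip}, $\E\langle M\rangle\ls\Theta$, and so $\sum_s\E|w_s|^2\ls\Theta$. The second sum is a Riemann sum, and it converges at the rate $\Theta N^{-c}$ by Lemma \ref{fields}(b).

\emph{Step 4: the first sum.} Divide $[\tau,1]$ into equal intervals of length $\asymp a$, with endpoints $\tau_i$. Put $t_i=\lfloor\tau_iN\rfloor$. For averages of local fields $V_q^\pm$,
\[
W_{q+1}-W_q=\gamma_qe^{-i(N-q)x}V_q^++\bar\gamma_qe^{i(N-q)x}V_q^-+O\big(\Theta(|\gamma_q|^2+1/N)\big).
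\]
For $t_i\le s<t_{i+1}$, the main part of $w_s-\hat W_{t_i}(N-s)$ is therefore
\[
\sum_{t_i\le q<s}\big(\gamma_q\hat V_q^+(2N-s-q)+\bar\gamma_q\hat V_q^-(q-s)\big).
\]
These terms are orthogonal. For each $q$ the frequencies are nonzero and run through $O(aN)$ distinct values, so Lemma \ref{fields}(a) applies. By Bessel's inequality, the remainders contribute $O(\Theta a^2)$ per block. Hence
\begin{equation}\label{freeze}
\sum_i\sum_{t_i\le s<t_{i+1}}\E|w_s-\hat W_{t_i}(N-s)|^2\ls\Theta a^c .
\end{equation}

Let $A_i=\sum_{t_i\le s<t_{i+1}}|\hat W_{t_i}(N-s)|^2$. By Lemma \ref{fields}(a), $\E A_i\ls\Theta a^c$. Let $\chi(\xi)=\int\check\chi(y)e^{i\xi y}dy$ be a smooth cutoff supported in $(1-\tau_{i+1},1-\tau_i)$ and equal to $1$ except within $a'$ of the ends. By the same lemma, $A_i$ is within $O(\Theta(a'+1/N)^c)$ in $L^1$ of
\[
\sum_k\chi(k/N)|\hat W_{t_i}(k)|^2=\int_\R\check\chi(y)\int_\T W_{t_i}(x+y/N)\overline{W_{t_i}(x)}\,dy .
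\]
The inner integrand is an average of local fields of size $\Theta+|y|$, and $\check\chi$ is a Schwartz function. By both parts of Lemma \ref{fields}, this expression is within $O(\Theta a'^{-C}N^{-c})$ in $L^1$ of a number independent of $N$.

Take $a'$ to be a high power of $a$, and note that $N\sigma_s^2=\alpha/\tau_i+O(\Theta a)$ on the $i$th block. With \eqref{freeze}, this shows that $\langle M\rangle$ is within $O(\Theta(a^c+a^{-C}N^{-c}))$ in $L^1$ of a number independent of $N$. By $(*)$, there is $v(\zeta)\ls\Theta$ with
\begin{equation}\label{QV}
\E|\langle M\rangle-v(\zeta)|\ls\Theta N^{-c}.
\end{equation}

\emph{Step 5: conclusion.} By \eqref{approx} and \eqref{QV},
\[
\big|N^{-1/2}\sd S-v(\zeta)^{1/2}\big|\ls R^C(\zeta+\zeta^{-C}N^{-c}).
\]
By $(*)$, this proves the statements about the variance, with $D_\beta(f)=\lim_{\zeta\to0}v(\zeta)$.

Now fix $\zeta$. Step 4 with $a'\to0$ shows that $A_i-\E A_i\to0$ in $L^1$ for each fixed $a$. Together with \eqref{freeze} this gives $\limsup_N\E\max_s|w_s|^2\ls\Theta a^c$. So $\max_s|w_s|\to0$ in probability. The conditional fourth moments of the increments of $M$ sum to $O(\Theta(\sum_s|w_s|^4+1/N))$, which tends to zero in probability. This Lyapunov condition and \eqref{QV} imply $M\to\mathcal N(0,v(\zeta))$, by the martingale central limit theorem \cite[Corollary 3.1]{HH}. Let $\zeta\to0$ and use \eqref{approx}.
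\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{L2}, the convergence of the variance and the Gaussian limit extend from $C^2$ to $L^2$. It remains to show that $D_\beta(f)>0$.

Let $f$ be supported in $[-R,R]$. Label the points $x_i=N\theta_i$ cyclically, starting from a uniformly chosen one. Put $\chi(u)=\min(1,(u-4R)_+)$ and $\chi_i=\chi(x_{i-1}-x_{i-2})\chi(x_{i+1}-x_{i-1})$. Define
\[
q_N(u)\,du=\E[\chi_i;\ x_i-x_{i-1}\in du].
\]
The law of the gaps and the function $\chi$ are log-concave. So $q_N$ is log-concave by Pr\'ekopa's theorem, and $\int q_N\le1$.

The points $x_i$ converge locally to the $\mathrm{Sine}_\beta$ process \cite{KS}. By the DLR equations \cite{DHLM}, the points of that process in a bounded interval have an almost everywhere positive joint density, given their number and the exterior. So an isolated pair with spacing in a given subinterval of $(0,2R)$ has positive probability. The integral of $q_N$ over each such subinterval therefore has a positive lower limit. With log-concavity, it follows that $\log q_N$ is bounded and Lipschitz on compact subsets of $(0,2R)$, uniformly for large $N$.

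Since $f$ is not constant on $(0,2R)$, there is $w\in C_c^\infty(0,2R)$ with $\int fw'\ne0$. Define
\[
V_i=\chi_i\,(w/q_N)(x_i-x_{i-1}),\qquad Y=V\cdot\nabla\mathcal H-\operatorname{div}V,
\]
where $e^{-\mathcal H}$ is the density. If $V_i\ne0$, then $x_{i-1}$ is the only other point within distance $2R$ of $x_i$, and $x_i-x_{i-1}$ is bounded below. Integration by parts gives $\E Y=0$ and
\[
\E[S_N(f(N\cdot))Y]=-2N\int fw',\qquad
\E Y^2=\E\sum_{i,j}\partial_iV_j\,\partial_jV_i+\E\langle V,\nabla^2\mathcal H\,V\rangle .
\]
The first identity holds for smooth $f$, and then for $f\in L^2$ by approximation at fixed $N$. By \eqref{hessian}, $\E Y^2\le C_w\E\sum_i\M(x_i)=O(N)$. Cauchy--Schwarz now gives $D_\beta(f)>0$.
\end{proof}

\section{Appendix 1}

We prove Lemma \ref{tails}. By (P2), $\delta_s-sr$ is a martingale. The map $h_{\gamma_s}$ does not move $\delta_s$ across a multiple of $2\pi$. So $\delta_s$ first reaches $2\pi n$ with overshoot at most $r$, and never falls below $2\pi n$ afterwards. If $tr\le1$, Markov's inequality then gives
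\[
\Pr(\delta_t\ge2\pi(n+1))\le\frac1{2\pi}\Pr(\delta_t\ge2\pi n).
\]
Thus $\E e^{c\delta_t}\ls1$ for $t\le\max(1,1/r)$. The later martingale increments are bounded and have conditional variance $\ls1/s\ls r$. So $\E_se^{c\delta_{s+1}}\le e^{Cr}e^{c\delta_s}$, which proves the first assertion.

Next, $\psi'_{s+1}=1+h'_{\gamma_s}(\psi_s)\psi_s'$, and $h'_{\gamma_s}(\psi_s(x))$ is independent of the past. For $1<p<\min(2,1+\beta/2)$ its $p$th moment is finite. For large $s$ this moment is at most $(\E h_{\gamma_s}'^2)^{p-1}\le1+C(p-1)/s$. If $p$ is close to $1$, Minkowski's inequality and induction give $\|\psi_t'(x)\|_{L^p}\ls t$. Hence $\E\delta_t^p\ls(tr)^p$. Interpolation with the exponential moment proves the second assertion. \qed

\section{Appendix 2}

We prove Lemma \ref{pairdensity}. The moment bounds for $\M$ show that $\rho_q$ has a bounded integral over every unit interval.

Fix one particle at $0$ and another at $r$, and put $a=\min(1,|r|)$. Move every particle by
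\[
x\mapsto x+ua\chi((x-r)/a),\qquad|u|\le c,
\]
where $\chi$ is a smooth bump supported in $[-1/2,1/2]$ with $\chi(0)=1$. This fixes $0$, and changes the weights $\M$ by bounded factors. Let $P(u)$ be the density of the moved configuration times the Jacobian in the other $N-2$ particles. By \eqref{hessian}, $(\log P)''\ge-C\M(r)^2$. So $P(u)P(-u)\ge cP(0)^2$ for $|u|\le c/\M(r)$, and therefore
\[
P(0)\ls\M(r)\int_{-c}^cP(u)\,du .
\]
Integrating over the other particles gives
\begin{equation}\label{spread}
\rho_q(r)\ls a^{-1}\int_{|r'-r|\le a/2}\rho_{q+1}(r')\,dr' .
\end{equation}
This proves the lemma for $|r|\ge1$.

The Morris integral \cite{For} gives
\[
\E\prod_{j=1}^N|1-e^{i\theta_j}|^{2\beta}=\prod_{j=0}^{N-1}\frac{\Gamma(1+j\beta/2)\Gamma(1+2\beta+j\beta/2)}{\Gamma(1+\beta+j\beta/2)^2}\asymp N^{2\beta}.
\]
Also $Z_{N,\beta}/Z_{N-2,\beta}\asymp N^\beta$. Integrating $N-2$ particles out of \eqref{density} and using Cauchy--Schwarz, we obtain $\rho_0(r)\ls|r|^\beta$. For $|r|\le1$, apply H\"older's inequality between $\rho_0$ and $\rho_{q'}$ with $q'$ large. It bounds the integral in \eqref{spread} by $C|r|^{1+\beta/2}$. \qed

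\section{Appendix 3}

We prove Lemma \ref{bragg}.

Let $\beta>4$. By \eqref{second} and \eqref{sumoverm}, $Z_N$ is bounded in $L^2$. If the lemma failed, $|Z_N|$ would converge in $L^1$ to a constant $K$ along a subsequence. By \eqref{traces} and \eqref{damping}, for $t\le N$,
\[
\E_t|Z_N|\ge|\E_te^{i\eta}\bar Z_N|=\sqrt{N/\Lambda(N)}\;\ell_{t,N,1}|\hat b_t(t)|\ge ct^\alpha|\hat b_t(t)| .
\]
Here we used $\ell_{t,N,1}\asymp(t/N)^\alpha$ and $N/\Lambda(N)\asymp N^{2\alpha}$. So $K\ge ct^\alpha|\hat b_t(t)|$ almost surely, for every $t$. But $|\hat b_t(t)|>1/2$ when $\gamma_1,\dots,\gamma_{t-1}$ are small, which has positive probability. This is a contradiction for large $t$.

Let $\beta=4$. The correlation functions are quaternion determinants \cite[Chapter 11]{mehta} with kernel
\[
\frac1{2\pi}\sum_{q\in\Z+1/2}\mathsf K(q)e^{iq\theta},\qquad
\mathsf K(q)=\frac12\begin{pmatrix}1&iq\\(iq)^{-1}&1\end{pmatrix}\mathbf 1_{|q|<N}.
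\]
So a joint cumulant of $j$ copies of $p_N$ and $j$ copies of $\bar p_N$ is a fixed linear combination of sums $\sum_q\operatorname{tr}\mathsf K(q)\mathsf K(q+k_1)\cdots\mathsf K(q+k_n)$, where the $k_i$ are partial sums of the frequencies $\pm N$. The other joint cumulants vanish by rotation invariance.

Each nonzero $\mathsf K(q)$ is an idempotent of rank one, and $\operatorname{tr}\mathsf K(q)\mathsf K(q')=(q+q')^2/(4qq')$. Each residue class modulo $N$ has just two admissible values of $q$. Hence the cumulant is a fixed linear combination of
\[
\sum_{\substack{q\in\Z+1/2\\0<q<N}}\Big(\frac{(N-2q)^2}{4q(N-q)}\Big)^i,\qquad0\le i\le j .
\]
For $j\ge2$ it is $O(N^j)$. For $j=1$ it equals
\[
N+\frac12\sum_q\frac{(N-2q)^2}{4q(N-q)}\sim\frac14N\log N .
\]
Thus $Z_N$ converges to a nondegenerate complex Gaussian variable, whose modulus is not constant. \qed

\begin{thebibliography}{99}

\bibitem{AS} Aguirre, A., Soshnikov, A., \textit{Central limit theorem for C$\beta$E pair dependent statistics in mesoscopic regime.} Electron. Commun. Probab. \textbf{27} (2022), 1--10.

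\bibitem{ASS} Aguirre, A., Soshnikov, A., Sumpter, J., \textit{Pair dependent linear statistics for C$\beta$E.} arXiv:1912.07110.

\bibitem{Ass} Assiotis, T., \textit{BKT transition for $\mathrm{Sine}_\beta$.} arXiv:2610.13484.

\bibitem{Bou} Boursier, J., \textit{Optimal local laws and CLT for the circular Riesz gas.} arXiv:2112.05881.

\bibitem{BL} Brascamp, H.J., Lieb, E.H., \textit{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems.} J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{CN} Chhaibi, R., Najnudel, J., \textit{On the circle, $GMC^\gamma=\varprojlim C\beta E_n$ for $\gamma=\sqrt{2/\beta}$, $(\gamma\le1)$.} arXiv:1904.00578.

\bibitem{DHLM} Dereudre, D., Hardy, A., Lebl\'e, T., Ma\"ida, M., \textit{DLR equations and rigidity for the Sine-beta process.} Comm. Pure Appl. Math. \textbf{74} (2021), 172--222.

\bibitem{DM} Dumaz, L., Malvy, M., \textit{Long-range correlation of the $\mathrm{Sine}_\beta$ point process.} arXiv:2603.15289.

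\bibitem{For} Forrester, P.J., \textit{Log-Gases and Random Matrices.} Princeton Univ. Press, 2010.

\bibitem{HH} Hall, P., Heyde, C.C., \textit{Martingale Limit Theory and Its Application.} Academic Press, 1980.

\bibitem{JM} Jiang, T., Matsumoto, S., \textit{Moments of traces of circular beta-ensembles.} Ann. Probab. \textbf{43} (2015), 3279--3336.

\bibitem{J} Johansson, K., \textit{On Szeg\H o's asymptotic formula for Toeplitz determinants and generalizations.} Bull. Sci. Math. \textbf{112} (1988), 257--304.

\bibitem{K} Killip, R., \textit{Gaussian fluctuations for $\beta$ ensembles.} Int. Math. Res. Not. (2008), arXiv:math/0703140.

\bibitem{KN} Killip, R., Nenciu, I., \textit{Matrix models for circular ensembles.} Int. Math. Res. Not. \textbf{50} (2004), 2665--2701.

\bibitem{KS} Killip, R., Stoiciu, M., \textit{Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles.} Duke Math. J. \textbf{146} (2009), 361--399.

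\bibitem{Lam} Lambert, G., \textit{Mesoscopic central limit theorem for the circular $\beta$-ensembles and applications.} Electron. J. Probab. \textbf{26} (2021), no. 7.

\bibitem{Li} Li, Y., \textit{Gaussian limits for traces of circular beta-ensembles.} arXiv:2610.01803.

\bibitem{MS} McBryan, O.A., Spencer, T., \textit{On the decay of correlations in $SO(n)$-symmetric ferromagnets.} Comm. Math. Phys. \textbf{53} (1977), 299--302.

\bibitem{mehta} Mehta, M.L., \textit{Random Matrices.} 3rd ed., Elsevier, 2004.

\bibitem{Mont} Montgomery, H.L., \textit{The pair correlation of zeros of the zeta function.} Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{Pf} Pfister, C.-E., \textit{On the symmetry of the Gibbs states in two dimensional lattice systems.} Comm. Math. Phys. \textbf{79} (1981), 181--188.

\bibitem{QV} Qu, Y., Valk\'o, B., \textit{On the pair correlation function of the $\mathrm{Sine}_\beta$ process.} arXiv:2509.15446.

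\bibitem{Sos} Soshnikov, A., \textit{Gaussian fluctuation for smoothed local correlations in CUE.} arXiv:2207.00674.

\bibitem{VV} Valk\'o, B., Vir\'ag, B., \textit{Palm measures for Dirac operators and the $\mathrm{Sine}_\beta$ process.} Stochastic Process. Appl. \textbf{163} (2023).

\end{thebibliography}
\end{document}
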